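\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Eq}[1]{Eq.\ (\ref{#1})}
\newcommand{\Eqs}[2]{Eqs.\ (\ref{#1}) and (\ref{#2})}
\newcommand{\Section}[1]{Section\ \ref{#1}}
\newcommand{\Appendix}[1]{Appendix\ \ref{#1}}
\newcommand{\Tr}{\mbox{Tr}\,}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Neutrino decoherence with recoil in a fermion or scalar background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-forward scattering of neutrinos through a coupling
$\bar f_R\nu_L\phi$ is usually described by a Lindblad equation at fixed
neutrino momentum, which drives $N$ flavors to equal populations. We include
the energy that the neutrino loses in each collision. For a background at rest
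we solve the resulting equation exactly, in Laplace space, at all energies
above half the target mass. The solution holds for any $N$, for any ratio of
the damping and oscillation rates, and without the heavy mediator
approximation. For neutrinos much more energetic than the background
particles, we prove that after many collisions the density matrix takes a
scaling form that does not depend on the initial state, the mass differences
or the effective potential. The flavors then carry equal energies, but in
general their populations are not equal. In an $\bar f$ background the
probability of finding the interacting flavor tends to $\prod_i w_i^{w_i}$
instead of $1/N$, where the $w_i$ are the weights of the mass eigenstates in
that flavor. The scaling form and the equipartition of energy are proved for a
class of Hermitian jump matrices that also covers vector interactions.
\end{abstract}

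\section{Introduction and Summary}
\label{sec:introduction}

Many models of the interaction between neutrinos and dark matter contain a
fermion $f$ and a scalar $\phi$ with the coupling
\beq
\label{Lint}
L_{int} = \sum_{a=1}^N g_a\bar f_R\nu_{La}\phi + h.c.
\eeq
Nieves and Sahu\cite{NS1} calculated the damping matrix due to non-forward
scattering in an $f,\bar f$ background, for a heavy $\phi$. By factorizing it
they obtained the jump operator of a Lindblad equation for the flavor density
matrix. They later treated ordinary matter\cite{NS2} and a $\phi$
background\cite{NS3}. In their equation, as in the older damping
picture\cite{Stodolsky}, the neutrino momentum is fixed. However, in the
backgrounds evaluated in Ref.\ \cite{NS1} one collision changes the neutrino
energy by a fraction of order one. The oscillation and collision rates change
with it.

The equation that includes this effect is known from quantum kinetic
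theory\cite{SR,BC}, and such equations have been integrated
numerically\cite{Richers}. Stankevich, Studenikin and Vyalkov\cite{SSV}
recently derived a Lindblad equation with momentum-changing scattering. In
their applications the neutrino energy is small compared with the target mass,
and the equation reduces to the fixed-momentum one. Kopp and Parker\cite{KP}
have formulated the energy transfer in neutrino decay as an open system. The
closest analytic solution we know is that of Ref.\ \cite{CHK}, for neutrino
self-interactions. It neglects the coherence between mass eigenstates and
replaces the cross section by a delta function. Spectra under repeated
scattering on electrons are studied in Ref.\ \cite{Chluba}. In a recent
calculation of flavor conversion in dark matter spikes, scattering enters as a
loss term at fixed energy\cite{spike}.

Here we keep both the coherence and the recoil, to all orders in the number of
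collisions. We obtain three results.
\begin{enumerate}
\item For a background at rest the equation can be solved exactly,
Eqs.\ (\ref{rhohat})--(\ref{Rexact}).
\item When the neutrino energy is large compared with that of the targets, the
solution tends to a scaling form in which the flavors share the \emph{energy}
equally, Eqs.\ (\ref{main1})--(\ref{main3}). This is our main result.
\item For the coupling in \Eq{Lint}, the limiting populations of the mass
eigenstates are unequal unless the mixing is maximal. They are given in closed
form in \Eqs{pjclosed}{Pclosed} for $f$, $\bar f$ and scalar backgrounds. The
fixed-momentum equation gives $1/N$, and is therefore wrong at order one.
\end{enumerate}
To our knowledge these results are new. The classical process that emerges at
late times belongs to a well-studied family. For one flavor it is that of
fragmentation theory\cite{ZM}, and its scaling limit is known\cite{BY}. Versions
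with several types are treated in Refs.\ \cite{DDK,Stephenson}. We borrow from
that subject the representation of the limit by a random series\cite{BY,Vervaat},
but we prove what we use.

\Section{sec:equation} contains the evolution equation and its kernels, and
\Section{sec:solution} the exact solution. The main result is stated and
derived in \Section{sec:late}. In \Section{sec:discussion} we evaluate the
limit for specific backgrounds and bound the corrections due to the energy of
the targets. \Section{sec:conclusions} has our conclusions, and three estimates
are left to the appendices.

\section{Evolution equation and the jump operators}
\label{sec:equation}

\subsection{Notation and conventions}

Let $g^2=\sum_a|g_a|^2$ and let $|g\rangle$ be the unit flavor vector with
components $g_a^\ast/g$. We denote by $|i\rangle$ the eigenvectors of the
mass-squared matrix ${\cal M}^2$, and define
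\beq
P=\proj{g}\,,\qquad w_i=|\langle i|g\rangle|^2\,.
\eeq
We assume that the masses $m_i$ are distinct and that all $w_i>0$.

The background is homogeneous, isotropic and static, and it contains no
neutrinos. As in the examples of Ref.\ \cite{NS1}, we omit the final-state
statistical factors. Let $\rho(\kappa,t)d\kappa$ be the flavor density matrix of
a neutrino with energy in $d\kappa$, summed over directions. The initial
condition is
\beq
\label{initial}
\rho(\kappa,0)=\rho_0\,\delta(\kappa-\kappa_0)\,,\qquad\Tr\rho_0=1\,.
\eeq
Other spectra follow by superposition.

The amplitude for $\nu_a(k)+x(p)\rightarrow\nu_b(k')+x(p')$, with
$x=f,\bar f,\phi,\bar\phi$, has the form $P_{ba}T_x$. The kinetic equation of
Ref.\ \cite{SR}, which we take as our starting point, then reads
\beq
\label{qke}
\partial_t\rho(\kappa)=-i[H,\rho(\kappa)]-\frac{\gamma}{2}\{P,\rho(\kappa)\}
+\int d\kappa'\,W(\kappa',\kappa)\,P\rho(\kappa')P\,.
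\eeq
Here $W(\kappa,\kappa')=\sum_xW_x$ is the rate from $\kappa$ to $\kappa'$,
\beq
\label{Wdef}
W_x=\frac{1}{2\kappa}\int\frac{d^3p\,f_x(E_p)}{(2\pi)^32E_p}
\frac{d^3p'}{(2\pi)^32E_{p'}}\frac{d^3k'}{(2\pi)^32\omega'}
(2\pi)^4\delta^{(4)}(k+p-k'-p')\,\delta(\omega'-\kappa')\sum_{spins}|T_x|^2\,,
\eeq
and
\beq
\gamma(\kappa)=\int d\kappa'\,W(\kappa,\kappa')\,,\qquad
H(\kappa)=\frac{{\cal M}^2}{2\kappa}+v(\kappa)P\,.
\eeq
Of the effective potential $v$ we need only that it is continuous for
$\kappa\ge0$. No eigenvector of $H$ is orthogonal to $|g\rangle$, because it
would be an eigenvector of ${\cal M}^2$ with $w_i=0$.

We use the norm $\|\rho\|=\int d\kappa\,\Tr|\rho(\kappa)|$. The evolution
operator $S_t$, defined by the expansion in the number of collisions, preserves
positivity and does not increase the total trace. Hence
$\|S_t\rho\|\le\|\rho\|$ for Hermitian $\rho$, and $\|S_t\rho\|\le2\|\rho\|$ in
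general. The probability of finding the interacting flavor is
\beq
P_g(t)=\int d\kappa\,\Tr P\rho(\kappa,t)\,.
\eeq

\subsection{Formula for $W$}

Let $m$ be the mass of the target and $M>m$ that of the exchanged particle. The
spin sums are
\begin{align}
\sum|T_{\bar f}|^2&=\frac{4g^4(p\cdot k)^2}{|D_s|^2}\,,\qquad
\sum|T_f|^2=\frac{4g^4(p\cdot k')^2}{D_u^2}\,,\nonumber\\
|T_{\phi,\bar\phi}|^2&=
\frac{2g^4\left[2(p\cdot k)(p\cdot k')-m^2k\cdot k'\right]}{|D_{s,u}|^2}\,,
\label{amplitudes}
\end{align}
with $D_s=(p+k)^2-M^2+iM\Gamma_M$ and $D_u=(p-k')^2-M^2$. For targets at rest,
$p\cdot k=m\kappa$, $p\cdot k'=m\kappa'$ and $k\cdot k'=m(\kappa-\kappa')$. The
two-body phase space is $d\kappa'/8\pi\kappa$. The $p$ integral gives $n_x/4m$
for fermions and $n_x/2m$ for scalars, where $n_x$ is the number density. With
$y=\kappa'/\kappa$,
\beq
\label{Wrest}
W_x(\kappa,\kappa')=\frac{g^4mn_x}{16\pi}\times\left\{\begin{array}{ll}
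1/|D_s|^2 & (\bar f)\\[2pt]
y^2/D_u^2 & (f)\\[2pt]
\left[2y-m(1-y)/\kappa\right]/|D_{s,u}|^2 & (\phi,\bar\phi)
\end{array}\right.
\eeq
for $\kappa_{min}\le\kappa'\le\kappa$, where
\beq
\label{kmin}
\kappa_{min}=\frac{m\kappa}{m+2\kappa}<\frac{m}{2}\,.
\eeq
Note that $D_s$ depends only on $\kappa$, and $D_u$ only on $\kappa'$.

For $\kappa\gg m$ one sets $\kappa_{min}=0$, as in Ref.\ \cite{NS1}, and drops
the term $m(1-y)/\kappa$. This gives the \emph{high-energy kernel}
\beq
\label{Whe}
W_x(\kappa,\kappa')=a_x\beta_x\,y^{\beta_x-1}\,r_x(\kappa,\kappa')\,,
\qquad0<y<1\,.
\eeq
Here $r_x=D_0^2/|D_{s,u}|^2$, and $D_0$ is the value of $|D_{s,u}|$ at zero
energy, which is $M^2-m^2$ up to the width. The constants are
\beq
\label{ax}
\beta_{\bar f}=1\,,\quad\beta_{\phi,\bar\phi}=2\,,\quad\beta_f=3\,,\qquad
a_{x}=\frac{g^4mn_x}{16\pi D_0^2}\ \ (x\neq f)\,,\quad
a_f=\frac{g^4mn_f}{48\pi D_0^2}\,.
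\eeq
We put $a=\sum_xa_x$. For a heavy mediator $r_x=1$ and $\gamma=a\kappa$, which
for fermions reproduces the damping matrix $\gamma P$ of Ref.\ \cite{NS1}. The
error made in using \Eq{Whe} is bounded in \Section{sec:validity}.

\subsection{The fixed-momentum equation}

Replacing $W(\kappa,\kappa')$ by $\gamma\,\delta(\kappa-\kappa')$ in \Eq{qke}
gives
\beq
\label{fixed}
\partial_t\rho=-i[H,\rho]+\gamma\left(P\rho P-\tfrac12\{P,\rho\}\right)\,.
\eeq
With the phases of the fields chosen so that the $g_a$ are real, this is the
equation of Ref.\ \cite{NS1}.

Its solutions tend to $1/N$. Indeed, $\partial_t\Tr\rho^2=
-\gamma\,\Tr[P,\rho]^\dagger[P,\rho]$, so along a limiting trajectory
$[P,\rho(t)]=0$ and the evolution is unitary. Then $e^{iHt}|g\rangle$ is an
eigenvector of $\rho(0)$ for every $t$, and by continuity the eigenvalue is
constant. These vectors span the flavor space, so $\rho=1/N$.

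\section{Solution including the recoil}
\label{sec:solution}

\subsection{Formula for the density matrix}

Let $K=H-\frac i2\gamma P$. An eigenvalue of $K$ with unit eigenvector $e$ has
imaginary part $-\frac12\gamma|\langle g|e\rangle|^2$. This is strictly
negative, since otherwise $e$ would be an eigenvector of $H$ orthogonal to
$|g\rangle$. For $\mbox{Re}\,s\ge0$ we can therefore define
\beq
G_\kappa[X]=\int_0^\infty dt\,e^{-st}e^{-iKt}Xe^{iK^\dagger t}\,.
\eeq
It is a rational function of $s$, being the unique solution of
\beq
\label{lyap}
sG+i(KG-GK^\dagger)=X\,.
\eeq
We put $\chi(\kappa,s)=\Tr PG_\kappa[P]$ and
$\chi_0(s)=\Tr PG_{\kappa_0}[\rho_0]$.

Since $P\rho P=P\,\Tr P\rho$, the Laplace transform of the gain term in
\Eq{qke} is a scalar function $R(\kappa,s)$ times $P$. The transform of $\rho$
is thus
\beq
\label{rhohat}
\hat\rho(\kappa,s)=\delta(\kappa-\kappa_0)\,G_{\kappa_0}[\rho_0]
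+R(\kappa,s)\,G_\kappa[P]\,,
\eeq
and substituting this in the gain term,
\beq
\label{Req}
R(\kappa,s)=\chi_0(s)W(\kappa_0,\kappa)
+\int d\kappa'\,W(\kappa',\kappa)\chi(\kappa',s)R(\kappa',s)\,.
\eeq

Now take the full kernel of \Eq{Wrest}, and $m/2\le\kappa\le\kappa_0$. By
\Eq{kmin} the energy $\kappa$ can be reached from every $\kappa'>\kappa$, so the
integral runs from $\kappa$ to $\kappa_0$. In that range the kernel is a sum of
products, $W(\kappa',\kappa)=\zeta^T(\kappa)\,\alpha(\kappa')$. The column
vectors $\alpha$ and $\zeta$ are read off from \Eq{Wrest}. They have one
component for each fermion species and two for each scalar species.
\Eq{Req} says that $R=\zeta^TY$, where
$\partial_\kappa Y=-\chi\,\alpha\zeta^TY$ and $Y(\kappa_0)=\chi_0\alpha(\kappa_0)$.
Therefore
\beq
R(\kappa,s)=\chi_0(s)\,\zeta^T(\kappa)\,{\cal T}\exp\left[
\int_\kappa^{\kappa_0}d\kappa'\,\chi(\kappa',s)\,\alpha(\kappa')\zeta^T(\kappa')
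\right]\alpha(\kappa_0)\,,
\eeq
where ${\cal T}$ orders lower energies to the left. For a background of $f$
only, or of $\bar f$ only, no ordering is needed and
\beq
\label{Rexact}
R(\kappa,s)=\chi_0(s)\,W(\kappa_0,\kappa)\exp\left[
\int_\kappa^{\kappa_0}d\kappa'\,W(\kappa',\kappa')\chi(\kappa',s)\right]\,.
\eeq

For two flavors, in a basis whose first vector is $|g\rangle$, eliminating the
off-diagonal elements from \Eq{lyap} gives
\beq
\frac1\chi=s+\gamma+\frac{s\Lambda}{s+\Lambda}\,,\qquad
\Lambda=\frac{2|H_{12}|^2(s+\gamma/2)}{(s+\gamma/2)^2+(H_{11}-H_{22})^2}\,.
\eeq

\subsection{Two consequences}

For an $\bar f$ background and a heavy mediator the high-energy kernel is
$W=a$, and \Eq{Rexact} holds down to $\kappa=0$. By \Eqs{rhohat}{Req} the
transform of $P_g$ is $R(0,s)/a$, that is,
\beq
\label{Pgexact}
\hat P_g(s)=\chi_0(s)\exp\left[\int_0^{\kappa_0}\frac{d\kappa}{\kappa}\,
\gamma(\kappa)\chi(\kappa,s)\right]\,.
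\eeq
This replaces the expression $\chi_0/[1-\gamma(\kappa_0)\chi(\kappa_0,s)]$ that
follows from \Eq{fixed}.

Next take any background at rest and put $s=0$. For $X=P$, \Eq{lyap} is solved
by $1/\gamma$ times the unit matrix. For $X=\rho_0$, its trace gives
$\chi_0=1/\gamma(\kappa_0)$. Hence
\beq
\label{fluence}
\int_0^\infty dt\,\rho(\kappa,t)=\frac{R(\kappa,0)}{\gamma(\kappa)}\,\mathbf{1}\,,
\qquad0<\kappa<\kappa_0\,,
\eeq
where $R(\kappa,0)$ obeys the one-flavor equation. At each energy below
$\kappa_0$ the neutrino spends the same mean time in every flavor. The identity
behind this is a continuous-time version of the quantization of return
times\cite{GVWW,Sinkovicz}. It does not imply equal populations at a given
time, as we now show.

\section{The limit of many collisions}
\label{sec:late}

\subsection{Statement of the result}

The argument does not require the jump matrix to be a projector, so we consider
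\begin{align}
\partial_t\rho&=-i(K\rho-\rho K^\dagger)+{\cal J}\rho\,,\qquad
K=H-\frac i2\sum_x\gamma_xA_x^2\,,\nonumber\\
({\cal J}\rho)(\kappa)&=\sum_x\int_\kappa^{\kappa_0}d\kappa'\,
W_x(\kappa',\kappa)A_x\rho(\kappa')A_x\,,
\label{general}
\end{align}
with finitely many Hermitian matrices $A_x$ and
$\gamma_x=\int d\kappa'\,W_x(\kappa,\kappa')$. We assume the following.
\begin{itemize}
\item[(a)] $H={\cal M}^2/2\kappa+V(\kappa)$, with distinct masses and with $V$
Hermitian and continuous on $[0,\kappa_0]$. For $0<\kappa\le\kappa_0$, no
eigenvector of $H$ is annihilated by all the $A_x$.
\item[(b)] $W_x$ has the form of \Eq{Whe}, with $a_x>0$ and
$\beta_x\in\{1,2,3\}$. The function $r_x$ is continuous and positive for
$0\le\kappa'\le\kappa\le\kappa_0$, and $r_x=1+O(\kappa)$.
\item[(c)] For each pair $i,j$ some $\langle i|A_x|j\rangle$ is non-zero.
\end{itemize}
The model of \Eq{Lint}, with $A_x=P$ and the high-energy kernel, satisfies all
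three. Define
\beq
b_{ij}(y)=\sum_xa_x\beta_xy^{\beta_x-1}|\langle i|A_x|j\rangle|^2=b_{ji}(y)\,,
\qquad B_j=\sum_i\int_0^1dy\,b_{ij}(y)\,,
\eeq
\beq
\label{mu}
\mu=\sum_{ij}\int_0^1dy\,b_{ij}(y)\ln\frac1y
=\sum_x\frac{a_x}{\beta_x}\Tr A_x^2\,.
\eeq

\medskip\noindent\textbf{Main result.} \emph{The equations}
\beq
\label{Feq}
B_jF_j(u)=\sum_i\int_0^1dy\,b_{ij}(y)\frac{B_iF_i(uy)}{B_i+uy}\,,\qquad
F_j(0)=1\,,
\eeq
\emph{have a unique bounded continuous solution for $u\ge0$, and there are
functions $\Phi_j\ge0$ with}
\beq
\label{Phidef}
\int_0^\infty d\xi\,e^{-u\xi}\,\xi\,\Phi_j(\xi)
=\frac1\mu\frac{B_jF_j(u)}{B_j+u}\,.
\eeq
\emph{For every initial state (\ref{initial}), as $t\rightarrow\infty$ the
solution of \Eq{general} satisfies}
\begin{align}
&\Big\|\rho(\kappa,t)-t\sum_j\Phi_j(\kappa t)\proj{j}\Big\|\rightarrow0\,,
\label{main1}\\
&\int d\kappa\,\rho(\kappa,t)\rightarrow\sum_jp_j\proj{j}\,,\qquad
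p_j=\frac1\mu\int_0^\infty du\,\frac{B_jF_j(u)}{B_j+u}\,,
\label{main2}\\
&t\int d\kappa\,\kappa\,\rho(\kappa,t)\rightarrow\frac{1}{\mu}\,\mathbf{1}\,.
\label{main3}
\end{align}

No relation between the damping and oscillation rates at $\kappa_0$ is assumed.
In particular the neutrino may start in the overdamped (Zeno) regime. The proof
has four steps. Throughout, $C$ and $c$ are positive constants that depend only
on the model and on $\kappa_0$, in fixed units.
\begin{enumerate}
\item The energy falls as $1/t$, in the sense that
\beq
\label{tail}
\int_{\kappa'\ge\kappa}d\kappa'\,\Tr\rho(\kappa',t)\le\frac{C}{(\kappa t)^2}\,.
\eeq
\item At low energy \Eq{general} reduces to the rate equation
\beq
\label{rate}
\partial_t\pi_j(\kappa)=-B_j\kappa\,\pi_j(\kappa)
+\sum_i\int_\kappa^\infty d\kappa'\,b_{ij}(\kappa/\kappa')\,\pi_i(\kappa')\,.
\eeq
Precisely, let $X$ be a density matrix, $\delta_1=\delta(\kappa-\kappa_1)$, and
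$\pi_j(\kappa,0)=X_{jj}\delta_1$ in the mass basis. For small enough $\kappa_1$,
\beq
\label{secular}
\limsup_{t\rightarrow\infty}\Big\|S_t(X\delta_1)-\sum_j\pi_j\proj{j}\Big\|
\le C\kappa_1\,.
\eeq
\item The functions $t\,\Phi_j(\kappa t)$ are a normalized solution of
\Eq{rate}.
\item Any two normalized non-negative solutions of \Eq{rate} approach each
other in norm.
\end{enumerate}
Steps 1 and 2 are proved in \Appendix{sec:estimates}. For steps 3 and 4 we use
the fact that \Eq{rate} describes a classical jump process. The state
$(j,\kappa)$ lasts an exponentially distributed time with rate $B_j\kappa$, and
then jumps to $(i,y\kappa)$ with probability $b_{ij}(y)dy/B_j$. The mean of $y$
is at most $3/4$, so the energy tends to zero with probability one.

\subsection{The scaling solution}

Starting from $i_0=j$, draw pairs $(i_1,y_1),(i_2,y_2),\ldots$ with these jump
probabilities. Given the pairs, draw independent exponential times $\tau_n$ with
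rates $B_{i_n}$, and put
\beq
Z_j=\sum_{n\ge1}y_1\cdots y_n\,\tau_n\,,\qquad \Xi_j=Z_j+\tau_0\,.
\eeq
The mean of $Z_j$ is finite and $Z_j\ge y_1\tau_1$, so $\ln Z_j$ and $\ln\Xi_j$
are integrable. Given $(i_1,y_1)=(i,y)$, the variable $Z_j$ is distributed as
$y\,\Xi_i$. Therefore $F_j(u)=\av{e^{-uZ_j}}$ solves \Eq{Feq}. If $d_j$ is the
difference of two bounded continuous solutions, iteration gives
$|d_j(u)|\le\av{|d_{i_n}(uy_1\cdots y_n)|}\rightarrow0$, which proves
uniqueness. \Eq{Phidef} holds if we take $\mu\xi\Phi_j(\xi)$ to be the
probability density of $\Xi_j$. In particular,
\beq
\label{moments}
\int_0^\infty d\xi\,\xi\,\Phi_j=\frac1\mu\,,\qquad
\int_0^\infty d\xi\,\Phi_j=\frac1\mu\av{1/\Xi_j}=p_j\,.
\eeq

The Laplace transform in $t$ of $\pi_j^\ast=t\,\Phi_j(\kappa t)$ is
\beq
\hat\pi_j^\ast=\frac{1}{\mu\kappa^2}\frac{B_jF_j(u)}{B_j+u}\,,\qquad
u=\frac s\kappa\,.
\eeq
Thus $(s+B_j\kappa)\hat\pi^\ast_j=B_jF_j(u)/\mu\kappa$. In the gain term of
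\Eq{rate} put $\kappa'=\kappa/y$, so that $d\kappa'/\kappa'^2$ becomes
$dy/\kappa$. By \Eq{Feq} that term has the same transform. Hence $\pi^\ast$
solves \Eq{rate}.

To check the normalization, integrate by parts in $\tau_0$ to get
$\av{1/\Xi_j}=B_j\av{\ln\Xi_j-\ln Z_j}$. On the other hand,
\beq
\sum_jB_j\av{\ln Z_j}=\sum_{ij}\int_0^1dy\,b_{ij}(y)
\left[\ln y+\av{\ln\Xi_i}\right]=-\mu+\sum_iB_i\av{\ln\Xi_i}\,,
\eeq
where we used $b_{ij}=b_{ji}$. It follows that $\sum_jp_j=1$.

For $t\ge t_1>0$, $\pi^\ast(t)$ is the distribution of the jump process started
from $\pi^\ast(t_1)$. Indeed, iterating the integral form of \Eq{rate} shows that
$\pi^\ast$ is at least as large as that distribution, and both have unit norm.

\subsection{Loss of memory of the initial state}

We use the coupling method\cite{Lindvall}. Take two copies of the jump process
and a level $\ell$ below both energies. For each copy, write the first energy
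below $\ell$ as $z\ell$. Whatever the state before that jump, the density of $z$
is a mixture of $1$, $2z$ and $3z^2$, and so it is at least $z^2$. The two
copies can therefore be drawn jointly so that their values of $z$ agree with
probability at least $1/3$. By (c), $b_{ij}(y)\ge cy^2$ for all $i,j$. So if the
energies agree, the next jumps can be made to end in the same state with
probability at least $c$.

If the attempt fails we repeat it with a new level. With probability one the
copies reach a common state, at finite times $t_a$ and $t_b$. From there on we
give them the same path. At a late time $t$ they can differ only if this path
has a jump in a window of length $|t_a-t_b|$. Given $t_a$, $t_b$ and the common
state, this has probability at most $C|t_a-t_b|$ times the mean energy at the
start of the window, which tends to zero. By dominated convergence the
probability that the copies differ tends to zero. This proves step 4.

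\subsection{Completion of the argument}

Fix a small $\epsilon$ and a time $t_1$. The state $\rho(t_1)$ is a mixture of
states $X\delta_1$ with weights $\Tr\rho(\kappa_1,t_1)d\kappa_1$. To those with
$\kappa_1<\epsilon$ we apply steps 2--4. The total weight of the others is
bounded by \Eq{tail}. All the distances involved are at most 2, so Fatou's lemma
gives
\beq
\limsup_{t\rightarrow\infty}\Big\|\rho(t)-\sum_j\pi_j^\ast(t)\proj{j}\Big\|
\le C\epsilon+\frac{C}{(\epsilon t_1)^2}\,.
\eeq
Letting $t_1\rightarrow\infty$ and then $\epsilon\rightarrow0$ proves
\Eq{main1}, and \Eq{main2} follows from \Eq{moments}.

For \Eq{main3}, split the integral at $\kappa t=\xi_0$. The lower part converges
by \Eq{main1}, and the upper part is at most $C/\xi_0$ by \Eq{tail}. Letting
$\xi_0\rightarrow\infty$ and using \Eq{moments} completes the proof.

\section{Discussion}
\label{sec:discussion}

\subsection{Evaluation of the populations}

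We return to \Eq{Lint}. There $B_j=aw_j$ and $b_{ij}=aw_iw_jq(y)$, with
$q(y)=\sum_x(a_x/a)\beta_xy^{\beta_x-1}$. All the $F_j$ are then one positive
function $F$. Measuring $u$ in units of $a$,
\beq
\label{Fmodel}
F(u)=\int_0^1dy\,q(y)\,\psi(uy)F(uy)\,,\qquad
\psi(u)=\sum_i\frac{w_i^2}{u+w_i}\,,
\eeq
\beq
p_j=\frac a\mu\int_0^\infty du\,\frac{w_j}{u+w_j}F(u)\,.
\eeq
The factor $w_j/(u+w_j)$ increases with $w_j$, while $1/(u+w_j)$ decreases.
Therefore, for any composition of the background,
\beq
1<\frac{p_i}{p_j}<\frac{w_i}{w_j}\qquad\mbox{if }w_i>w_j\,.
\eeq
The limiting probability is $P_g(\infty)=\sum_jw_jp_j$. Summing
$(w_i-w_j)(p_i-p_j)\ge0$ and $(w_i-w_j)(w_jp_i-w_ip_j)\le0$ over $i,j$ gives
\beq
\label{between}
\frac1N<P_g(\infty)<\sum_iw_i^2\,,
\eeq
unless all $w_i=1/N$. Apart from that case, the populations never approach the
values predicted by \Eq{fixed}. The reason is that the intervals between
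collisions grow geometrically. The last interval always occupies a finite
fraction of the elapsed time, so the state $|g\rangle$ produced in the last
collision is never averaged out.

Suppose now that a single exponent $\beta$ occurs. This is the case for an
$\bar f$ background ($\beta=1$), any mixture of $\phi$ and $\bar\phi$
($\beta=2$), and an $f$ background ($\beta=3$). For antineutrinos the roles of
$f$ and $\bar f$ are exchanged. Then $\mu=a/\beta$, and \Eq{Fmodel} is of a type
that can be solved by differentiation\cite{Vervaat}. Multiplying by $u^\beta$
and differentiating,
\beq
\label{Fode}
uF'=-\beta(1-\psi)F\,,\qquad1-\psi=u\sum_i\frac{w_i}{u+w_i}\,.
\eeq
Hence $F=\prod_i(1+u/w_i)^{-\beta w_i}$, and
\beq
\label{pjclosed}
p_j=\beta\int_0^\infty du\,\frac{w_j}{u+w_j}
\prod_i\left(\frac{w_i}{u+w_i}\right)^{\beta w_i}\,.
\eeq
Each flavor carries the energy $\beta/at$. Furthermore
$P_g(\infty)=\beta\int du\,\psi F$, and \Eq{Fode} gives
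$\beta\psi F=(uF)'+(\beta-1)F$. At large $u$ the product $uF$ tends to
$\prod_iw_i^{w_i}$ if $\beta=1$, and to zero otherwise. Thus
\beq
\label{Pclosed}
P_g(\infty)=\left\{\begin{array}{ll}
\displaystyle\prod_iw_i^{w_i} & (\beta=1)\\[12pt]
\displaystyle(\beta-1)\int_0^\infty du\prod_i
\left(\frac{w_i}{u+w_i}\right)^{\beta w_i} & (\beta=2,3)\,.
\end{array}\right.
\eeq

For $\beta=1$ this is $e^{-S}$, where $S$ is the Shannon entropy of the $w_i$.
The two bounds in \Eq{between} are the same expression with the R\'enyi
entropies of order zero and two. As an illustration, let only $\nu_e$ interact
and take $w_i=|U_{ei}|^2=(0.678,0.300,0.022)$. Then $P_g(\infty)\simeq0.49$
instead of $1/3$. The difference is larger for small mixing. For two flavors
with $w_2=\sin^2\theta\ll1$, the non-interacting flavor ends up with probability
\beq
1-P_g(\infty)\simeq\theta^2\left(1+\ln\frac{1}{\theta^2}\right)\,,
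\eeq
whereas \Eq{fixed} gives $1/2$.

\subsection{Accuracy of the high-energy kernel}
\label{sec:validity}

Let $\rho^{full}$ solve \Eq{qke} with the kernel $W^{full}$ of \Eq{Wdef}, and let
$\rho$ solve it with the kernel $W$ of \Eq{Whe}. Put
\beq
\delta\gamma=\sup_{\kappa\le\kappa_0}\int d\kappa'\,
|W^{full}(\kappa,\kappa')-W(\kappa,\kappa')|\,.
\eeq
Acting on $\rho$, the two gain terms differ in norm by at most $\delta\gamma$,
and so do the two loss terms. Since the evolution is a contraction, Duhamel's
formula gives
\beq
\label{duhamel}
\|\rho^{full}(t)-\rho(t)\|\le2t\,\delta\gamma\,.
\eeq

\subsubsection{Background at rest}

Take first a heavy mediator. For fermions, the range $\kappa'<\kappa_{min}$
contributes at most $a_x\kappa_{min}<a_xm/2$ to $\delta\gamma$. For scalars the
bracket in \Eq{Wrest} vanishes at $\kappa_{min}$. The two kernels therefore
differ everywhere by at most $a_xm(1-y)/\kappa$, whose integral is again
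$a_xm/2$. Thus
\beq
\label{errorrest}
\|\rho^{full}(t)-\rho(t)\|\le amt=\frac{m}{\kappa_0}\,(a\kappa_0t)\,.
\eeq
For a general mediator the bound is multiplied by the maximum of the $r_x$.

For finite $m$, \Eq{main2} therefore describes a plateau. It lasts at least
while the optical depth $a\kappa_0t$ is small compared with $\kappa_0/m$. The
plateau becomes arbitrarily long if $m\rightarrow0$ with $g$, $n_x/m$ and $D_0/m$
fixed, which leaves the $a_x$ unchanged. Our limit does not apply once the
neutrino energy has fallen to $m$.

\subsubsection{Ultrarelativistic background}

For massless fermions and a heavy mediator, \Eq{Whe} applies with $r_x=1$, the
same exponents $\beta_x$, and
\beq
\label{aur}
a_x=\frac{g^4}{12\pi^3\beta_xM^4}\int_0^\infty dp\,p^3f_x(p)\,,\qquad
x=f,\bar f\,.
\eeq
The total rates $a_x\kappa$ agree with those of Ref.\ \cite{NS1}. We show in
\Appendix{sec:ur} that
\beq
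\label{errorur}
\delta\gamma\le C_0\sum_xa_x\bar p_x\,,\qquad
\bar p_x=\frac{\int dp\,p^4f_x}{\int dp\,p^3f_x}\,,
\eeq
where $C_0$ is a pure number. The plateau values are thus the same as for a
background at rest, with the typical momentum $\bar p_x$ taking the place of $m$
in \Eq{errorrest}.

\subsection{Generalizations}

Conditions (a)--(c) allow several independent pairs $(f,\phi)$, each with its own
projector, and a potential due to ordinary matter. They also allow vector
interactions. For scattering on electrons at rest, the standard cross section
at $\kappa\gg m_e$ has two channels,
\beq
\beta_L=1\,,\qquad\beta_R=3\,,\qquad a_L=3a_R=\frac{2G_F^2m_en_e}{\pi}\,,
\eeq
with $A_R=\sin^2\theta_W\mathbf{1}$ and
$A_L=A_R+\mbox{diag}(\frac12,-\frac12,-\frac12)$. All the conditions hold because
every $U_{ei}$ is non-zero. For this process taken alone, \Eq{main3} gives each
flavor the energy $1/\mu t$, with $\mu=a_L(\Tr A_L^2+\frac19\Tr A_R^2)$.

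The charged-current and dark-fermion examples of Ref.\ \cite{SSV} have
$A=\proj{\nu_e}$ and, in the contact limit, a flat recoil spectrum. They are
therefore solved by \Eq{Rexact}. At high energy they obey \Eq{Pgexact} and the
first line of \Eq{Pclosed}.

\section{Conclusions and outlook}
\label{sec:conclusions}

We have solved the evolution equation of a neutrino in a fermion or scalar
background at rest, keeping both the flavor coherence and the energy lost in
each collision. When the neutrino is much more energetic than the targets, the
recoil changes the outcome of the decoherence. The flavors come to share the
energy equally, while their populations tend to values fixed by the mixing and
by the composition of the background. These values lie strictly between those
of flavor equilibrium and of averaged vacuum oscillations, in the sense of
\Eq{between}.

The results rest on the standard kinetic equation for a dilute, homogeneous
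medium without absorption. The scaling limit requires many collisions, so it is
relevant only in optically thick environments, and we have not bounded the rate
at which it is reached. The populations $p_j$ are summed over energy. A detector
with a limited energy range would instead sample the profiles $\Phi_j$. An
application to dense dark matter around a source would also have to include the
density profile and the escape of the neutrinos.

\appendix
\section{Derivation of \Eqs{tail}{secular}}
\label{sec:estimates}

\subsection{Modes at low energy}

We have $2\kappa K={\cal M}^2+O(\kappa)$ and the masses are distinct. For small
$\kappa$, therefore, $K$ has simple eigenvalues $\lambda_j=m_j^2/2\kappa+O(1)$,
with unit eigenvectors $e_j=|j\rangle+O(\kappa)$. Their imaginary parts satisfy
$-2\,\mbox{Im}\,\lambda_j=\sum_x\gamma_x|A_xe_j|^2=B_j\kappa+O(\kappa^2)$. The
matrices $E_{ij}=e_ie_j^\dagger$ form a basis, and
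$i(KE_{ij}-E_{ij}K^\dagger)=z_{ij}E_{ij}$ with
$z_{ij}=i(\lambda_i-\lambda_j^\ast)$. With $\Delta_{ij}=m_i^2-m_j^2$,
\beq
\label{z}
z_{jj}=B_j\kappa+O(\kappa^2)\,,\qquad\mbox{Re}\,z_{ij}\ge c\kappa\,,\qquad
\mbox{Im}\,z_{ij}=\frac{\Delta_{ij}}{2\kappa}+O(1)\,.
\eeq
It follows that the operator norm of $e^{-iKt}$ is at most $Ce^{-c\kappa t}$ for
small $\kappa$. On the remaining compact range of $\kappa$, $K$ is continuous and
by (a) its eigenvalues have negative imaginary parts. The same bound therefore
holds for all $0<\kappa\le\kappa_0$.

\subsection{Decrease of the energy}

The terms of the collision expansion give the probabilities of the possible
sequences of collisions\cite{PK}. Whatever its history, a neutrino that arrives
at energy $\kappa$ stays there longer than $t$ with probability at most
$Ce^{-c\kappa t}$. The conditional root mean square (rms) of its waiting time is
thus at most $C/\kappa$.

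By (b), a collision in any channel reduces the energy by more than half with
probability at least $c$. An $n$th visit to the interval $[\ell,2\ell)$ then has
probability at most $(1-c)^{n-1}$. By Minkowski's inequality, the rms of the
time spent in that interval is at most
\beq
\frac C\ell\sum_{n\ge1}(1-c)^{(n-1)/2}\le\frac{C'}{\ell}\,.
\eeq
Summing over $\ell=\kappa,2\kappa,4\kappa,\ldots$, the time needed to fall below
$\kappa$ has rms at most $2C'/\kappa$. Chebyshev's inequality gives \Eq{tail}.

\subsection{Diagonal initial conditions}

Since $X=\sum_{ij}X_{ij}E_{ij}(\kappa_1)+O(\kappa_1)$, we can prove \Eq{secular}
by treating the terms with $i=j$ and $i\neq j$ separately. For the former put
$\sigma=\sum_j\pi_jE_{jj}$, and expand ${\cal J}\sigma=\sum_{kl}J_{kl}E_{kl}$. Then
\beq
J_{kl}(\kappa,t)=\sum_i\int_{\kappa'>\kappa}d\kappa'\,
\Theta^i_{kl}(\kappa',\kappa)\,\pi_i(\kappa',t)\,,
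\eeq
where the $\Theta^i_{kl}$ are bounded and independent of $t$, and
$\Theta^i_{jj}=b_{ij}(\kappa/\kappa')+O(\kappa')$. We cancel the off-diagonal
source by adding to $\sigma$ the correction
\beq
\sigma'=\sum_{k\neq l}\frac{J_{kl}}{z_{kl}}E_{kl}\,.
\eeq
Substituting $\sigma+\sigma'$ in \Eq{general} leaves the remainder
\beq
{\cal E}=\sum_j\left(\partial_t\pi_j+z_{jj}\pi_j-J_{jj}\right)E_{jj}
+\partial_t\sigma'-{\cal J}\sigma'\,.
\eeq

Let $Q_n(t)=\sum_j\int d\kappa\,\kappa^n\pi_j\le\kappa_1^n$. By \Eqs{rate}{z} the
first term has norm at most $CQ_2$. Since $1/|z_{kl}|\le C\kappa$ for $k\neq l$,
\beq
\|\sigma'\|\le CQ_2\,,\qquad\|{\cal J}\sigma'\|\le CQ_2\,,\qquad
\|\partial_t\sigma'\|\le C\sum_j\int d\kappa\,\kappa^2|\partial_t\pi_j|\le CQ_3\,.
\eeq
Thus $\|{\cal E}\|\le CQ_2$. Moreover \Eq{rate} implies
\beq
\frac{dQ_1}{dt}=-\sum_{ij}\int_0^1dy\,(1-y)b_{ij}(y)\int d\kappa\,\kappa^2\pi_i
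\le-cQ_2\,,
\eeq
so that $\int_0^\infty dt\,\|{\cal E}\|\le C\kappa_1$. By Duhamel's formula,
$\|S_t\sigma(0)-\sigma(t)\|\le C\kappa_1$ for all $t$. Replacing $E_{jj}$ by
$\proj{j}$ adds an error of the same order.

\subsection{Off-diagonal initial conditions}

It remains to show that $\limsup_t\|S_t(E_{ij}\delta_1)\|\le C\kappa_1$ for
$i\neq j$. Put $z=z_{ij}(\kappa_1)$ and $z'=z_{kl}(\kappa)$. The term without
collisions is $e^{-zt}E_{ij}\delta_1$. In the term with one collision,
$\rho^{(1)}$, the coefficient of $E_{kl}(\kappa)$ is a bounded multiple of
\beq
h=\frac{e^{-zt}-e^{-z't}}{z'-z}\,,\qquad
|h|\le e^{-c\kappa t}\min\left(t,\frac{2}{|z-z'|}\right)\,.
\eeq
The remaining terms add up to $\int_0^tdt'\,S_{t-t'}{\cal J}\rho^{(1)}(t')$. Since
$\gamma_x\le C\kappa$, their norm is at most
\beq
\label{rest}
C\sum_{kl}\int_0^{\kappa_1}d\kappa\,\kappa\int_0^\infty dt\,|h|
\le C\sum_{kl}\int_0^{\kappa_1}d\kappa\,
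\min\left(\frac1\kappa,\frac{1}{|z-z'|}\right)\,.
\eeq

By \Eq{z}, $|z-z'|\ge1$ outside the set $I\subset(0,\kappa_1)$ on which
$|\Delta_{ij}/\kappa_1-\Delta_{kl}/\kappa|\le C$. If $k=l$, this set is empty for
small $\kappa_1$. If $k\neq l$, it confines $1/\kappa$ to an interval of bounded
length around $\Delta_{ij}/(\Delta_{kl}\kappa_1)$. Then $\kappa\ge c\kappa_1$ on
$I$, and the length of $I$ is at most $C\kappa_1^2$. Both $I$ and its complement
therefore contribute at most $C\kappa_1$ to \Eq{rest}.

Finally, $|h|\le te^{-c\kappa_1t}$ on $I$ and $|h|\le2e^{-c\kappa t}$ elsewhere.
The terms with zero and one collision thus vanish in norm as
$t\rightarrow\infty$, which completes the proof of \Eq{secular}.

\section{Derivation of \Eqs{aur}{errorur}}
\label{sec:ur}

For a massless target, $p\cdot k'/p\cdot k=(1+\cos\vartheta)/2$, where
$\vartheta$ is the scattering angle in the center-of-mass frame. By
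\Eq{amplitudes}, the final direction has density
$\beta_x[(1+\cos\vartheta)/2]^{\beta_x-1}$ with respect to $d\Omega/4\pi$. The
final-state integral in the total rate equals
$g^4(p\cdot k)^2/2\pi\beta_xM^4$, and the angular average of $(p\cdot k)^2$ is
$\frac43\kappa^2p^2$. Targets with energy in $dp$ thus contribute
\beq
\label{dgamma}
d\gamma_x=\frac{g^4\kappa}{12\pi^3\beta_xM^4}\,p^3f_x(p)\,dp\,,
\eeq
which gives \Eq{aur}.

Fix $\vec p$ with $p<\kappa/2$, and let $\ell=|\vec\kappa+\vec p\,|$. The final
energy is $\kappa'=(\kappa+p+\ell z)/2$, where $z$ is the center-of-mass cosine
between $\vec k'$ and the boost axis. For the incoming neutrino that cosine is
$z_0=(\kappa-p)/\ell\ge1-2p/\kappa$. For $\bar f$ the variable $\eta=(1+z)/2$ is
uniform on $[0,1]$. For $f$, averaging over the azimuth with the addition theorem
for Legendre polynomials gives it the density
\beq
1+\frac32zz_0+\frac18(3z^2-1)(3z_0^2-1)\,.
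\eeq
This equals $3\eta^2$ at $z_0=1$, and differs from $3\eta^2$ by at most
$3(1-z_0)\le6p/\kappa$.

The energy $\kappa'$ is linear in $\eta$. Since $|\ell-\kappa|\le p$, the ends of
its range lie within $p$ of $0$ and of $\kappa$. The function
$\beta\eta^{\beta-1}$ and its derivative are bounded on $[0,1]$. Hence the
distribution of $\kappa'$ differs in norm from $\beta_xy^{\beta_x-1}dy$ by at most
$C_0p/\kappa$, with $C_0$ a pure number. For $p\ge\kappa/2$ the same bound holds
if $C_0\ge4$, since two probability distributions differ by at most 2.
Multiplying by \Eq{dgamma} and integrating over $p$ gives \Eq{errorur}.

\end{document}
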